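\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\jj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MLD}{MLD}

\title[Optimal rates with weak invariant manifolds]{Optimal statistical rates for diffeomorphisms\\ with weak invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gibbs-Markov-Young structures whose leaves shrink at an arbitrarily slow speed. If the diffeomorphism is $C^{1+}$ and its physical measure is hyperbolic, then a return time tail $n^{-\zeta}$ gives the optimal decay of correlations $n^{1-\zeta}$ for all H\"older observables. Large deviations have this rate for all continuous observables, with no condition on Lyapunov exponents. For correlations, hyperbolicity cannot be dropped: for each $\zeta>1$ we construct a $C^{1+}$ counterexample with polynomially contracted leaves.
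\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gibbs-Markov-Young structure carries two rates: the tail of its return time and the speed at which its leaves shrink. This paper examines when the second rate affects the statistics of the system.

Young \cite{y98,y99} related the return time tail to the decay of correlations. Alves and Pinheiro \cite{ap} deduced the rate $n^{1-\zeta}$ from a tail $n^{-\zeta}$ for diffeomorphisms with exponentially contracted stable leaves. Alves and Azevedo \cite{aa} allowed the leaves to shrink like $n^{-\alpha}$, $\alpha>1$, and obtained
\begin{equation}\label{old}
O\big(\max\{n^{1-\zeta},n^{-\alpha\eta}\}\big)
\end{equation}
for $\eta$-H\"older observables. An argument of Gou\"ezel, written in \cite{mt} and \cite[Theorem 2.10]{kkm}, gives $n^{1-\zeta}$ when the leaves contract uniformly and exponentially in the number of returns. The hypotheses of \cite{aa} do not imply this. Contraction on average was used by Dolgopyat \cite{d} for partially hyperbolic systems. Recently Alves and Bahsoun \cite{ab} transferred mixing rates to skew products over maps with finitely many full branches, under a uniform one-step condition on the averaged Lipschitz constants of the fibre maps.

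We remove the term $n^{-\alpha\eta}$ from \eqref{old} for every $C^{1+}$ diffeomorphism whose measure has no zero Lyapunov exponent. This property is part of the definition of SRB measure in \cite{aa}, and no rate of contraction is needed. It is natural to ask whether the structure alone suffices. We show that it does on surfaces and that it does not in general.

For large deviations, \cite{aa} extends the work of Melbourne and Nicol \cite{mn,m}. It obtains $\eps^{-p}n^{1-\zeta}$, with $p>\max\{2,2\zeta-2\}$, in a restricted range of $\eta$ and $\zeta$. Alves, Matias and Melbourne \cite{amm} prove maximal estimates of this form for H\"older observables on two-sided Young towers. For tails $e^{-cn^\theta}$ they get the rate $\exp(-c'n^{\theta/(2+2\theta)})$. Here we treat all continuous observables and all contraction speeds, and we keep the exponent $\theta$. We also find the optimal dependence on $\eps$; compare \cite{dgm} for expanding towers.

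Two ideas are borrowed. The representation of a tower by independent words is due to Korepanov \cite{k}, and is based on the coupling in \cite{kkm}; see also \cite{cdkm}. The use of averaged logarithmic Lipschitz constants is classical for iterated random functions \cite{df}.

\subsection{Overview}
Section~\ref{s.res} contains the definitions and the three theorems. Section~\ref{s.tow} builds a tower over a Bernoulli shift. Sections~\ref{s.dc} and~\ref{s.ld} deal with correlations and large deviations. The counterexample occupies Section~\ref{s.ex}.

\section{Statement of results}\label{s.res}

Throughout, $f$ is a $C^1$ diffeomorphism of a compact Riemannian manifold $M$. We say that $f$ is $C^{1+}$ if $Df$ is H\"older continuous.

\subsection{Gibbs-Markov-Young structures}
Let $\Gamma^s$ and $\Gamma^u$ be two families of pairwise disjoint $C^1$ disks, each parametrised by a compact set, continuously in the $C^1$ topology. Assume that every $\gamma^s\in\Gamma^s$ meets every $\gamma^u\in\Gamma^u$ transversally in a single point, and let $\Lambda$ be the set of these points. An \emph{$s$-subset} is the part of $\Lambda$ lying in a compact subfamily of $\Gamma^s$, and $u$-subsets are defined likewise. We call $\Lambda$ a \emph{GMY structure} if (P$_0$)--(P$_5$) below hold.

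\begin{itemize}
\item[(P$_0$)] $\leb_\gamma(\Lambda\cap\gamma)>0$ for some $\gamma\in\Gamma^u$.
\item[(P$_1$)] There are disjoint $s$-subsets $\Lambda_i$, covering $\leb_\gamma$-almost all of $\Lambda\cap\gamma$ for each $\gamma\in\Gamma^u$, and integers $R_i\ge1$ such that $f^{R_i}\Lambda_i$ is a $u$-subset. For $x\in\Lambda_i$,
\[f^{R_i}\gamma^s(x)\subset\gamma^s(f^{R_i}x),\qquad f^{R_i}\gamma^u(x)\supset\gamma^u(f^{R_i}x),\]
and, as usual, $f^{R_i}$ maps $\Lambda_i\cap\gamma^u(x)$ onto $\Lambda\cap\gamma^u(f^{R_i}x)$.
\end{itemize}
Put $R=R_i$ on $\Lambda_i$ and let $R^{(k)}$ be the time of the $k$th return under $f^R$. Let $s(x,y)$ be the first index at which the itineraries of $x$ and $y$ through the sets $\Lambda_i$ differ. We require constants $C>0$, $0<\beta<1$ and a sequence $\rho_k\downarrow0$ with the following properties.
\begin{itemize}
\item[(P$_2$)] $\diam f^n\gamma^s(x)\le\rho_k$ if $n\ge R^{(k)}(x)$.
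\item[(P$_3$)] $\diam f^{n-N}\gamma^u(f^Nx)\le\rho_k$ if $N=R^{(j+k)}(x)$ and $0\le n\le R^{(j)}(x)$.
\item[(P$_4$)] If $x,y\in\Lambda_i$ share an unstable leaf, the values of $\log|\det D(f^R)^u|$ at $x$ and $y$ differ by at most $C\beta^{s(f^Rx,f^Ry)}$.
\item[(P$_5$)] The stable holonomy $\Theta:\gamma'\cap\Lambda\to\gamma\cap\Lambda$ sends $\leb_{\gamma'}$ to the measure with density $u(x)=\prod_{n\ge0}|\det Df^u(f^nx)/\det Df^u(f^n\Theta^{-1}x)|$ with respect to $\leb_\gamma$, and $\log(u(x)/u(y))\le C\beta^{s(x,y)}$.
\end{itemize}
In \cite{aa}, (P$_2$) and (P$_3$) are replaced by
\begin{equation}\label{poly}
\diam f^n\gamma^s\le Cn^{-\alpha},\qquad \diam f^{-n}\gamma^u\le Cn^{-\alpha}\qquad\text{for all leaves},
\end{equation}
with $\alpha>1$. This implies our conditions with $\rho_k=Ck^{-\alpha}$.

\subsection{Main results}
We assume one of two tail conditions, and attach a rate $\tau_n$ to each:
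\begin{itemize}
\item[(T$_1$)] $\leb_\gamma\{R>n\}=O(n^{-\zeta})$ with $\zeta>1$, and $\tau_n=n^{1-\zeta}$;
\item[(T$_2$)] $\leb_\gamma\{R>n\}=O(e^{-cn^\theta})$ with $c>0$, $0<\theta\le1$, and $\tau_n=e^{-c'n^\theta}$.
\end{itemize}
The constant $c'>0$ may depend on the fixed data of each statement. Young's construction \cite{y98} gives an ergodic measure $\mu$. It is the limit of the forward empirical measures of $\leb_\gamma$-almost every point of $\Lambda\cap\gamma$.

Let $\Lambda_\infty$ be the set of points of $\Lambda$ lying on a two-sided orbit of $f^R$. Consider the condition
\begin{itemize}
\item[(H)] for $\mu$-almost every $x\in\Lambda_\infty$,
\[\limsup_{n\to\infty}\tfrac1n\log\|Df^n|T_x\gamma^s\|<0\quad\text{and}\quad\limsup_{n\to\infty}\tfrac1n\log\|Df^{-n}|T_x\gamma^u\|<0.\]
\end{itemize}
Let $H_\eta$, $0<\eta\le1$, be the Banach space of $\eta$-H\"older functions on $M$, and write
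\[\mathcal C_n(\varphi,\psi)=\Big|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|.\]

\begin{maintheorem}\label{A}
Let $f$ have a GMY structure with $\gcd\{R_i\}=1$ satisfying {\rm(T$_1$)} or {\rm(T$_2$)}. Assume one of the following:
\begin{enumerate}
\item $f$ is $C^{1+}$ and $\mu$ has no zero Lyapunov exponent;
\item $f$ is $C^{1+}$ and $\dim M=2$;
\item {\rm(H)} holds.
\end{enumerate}
Then for each $\eta\in(0,1]$ there is $C>0$ such that
\[\mathcal C_n(\varphi,\psi)\le C\|\varphi\|_\eta\|\psi\|_\eta\,\tau_n\qquad\text{for all }\varphi,\psi\in H_\eta,\ n\ge1.\]
\end{maintheorem}

Next put $\phi_N=\sum_{j<N}\phi\circ f^j$ and
\[\MLD(\phi,\eps,n)=\mu\Big\{\sup_{N\ge n}\Big|\frac{\phi_N}N-\int\phi\,d\mu\Big|>\eps\Big\}.\]

\begin{maintheorem}\label{B}
Let $f$ have a GMY structure satisfying {\rm(T$_1$)} or {\rm(T$_2$)}.
\begin{enumerate}
\item For every continuous $\phi$ and every $\eps>0$ we have $\MLD(\phi,\eps,n)=O(\tau_n)$.
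\item Assume {\rm(T$_1$)}, $\rho_k=O(k^{-\alpha})$ with $\alpha>0$, and $\phi\in H_\eta$. If $\alpha\eta>1/2$ or {\rm(H)} holds, then there is $C>0$ such that for all $n\ge1$ and $0<\eps\le1/2$,
\[\MLD(\phi,\eps,n)\le C\,\Xi(\eps)\,n^{1-\zeta},\qquad
\Xi(\eps)=\begin{cases}\eps^{-\zeta},&\zeta<2,\\ \eps^{-2}|\log\eps|,&\zeta=2,\\ \eps^{2-2\zeta},&\zeta>2.\end{cases}\]
\end{enumerate}
\end{maintheorem}

The intermittent solenoid of \cite{ap} shows that the polynomial bounds are optimal. For correlations this follows from \cite{s,g1}, and for large deviations from \cite{mn}. The factor $\Xi$ is optimal because $\Xi(\eps)n^{1-\zeta}\asymp1$ when $\eps n$ is the normalisation in the limit theorems of \cite{g2}.

\subsection{An example}
The next theorem shows that a term like $n^{-\alpha\eta}$ in \eqref{old} is unavoidable if zero exponents are allowed.

\begin{maintheorem}\label{C}
For every $\zeta>1$ there are $K>0$ and a $C^{1+}$ diffeomorphism of $S^5$ with a GMY structure satisfying $\gcd\{R_i\}=1$, {\rm(T$_1$)}, and \eqref{poly} with $\alpha=\zeta$, such that the following holds. For each $\eta\in(0,1]$ there are $\varphi,\psi\in H_\eta$ with
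\[\limsup_{n\to\infty}n^{K\eta}\,\mathcal C_n(\varphi,\psi)=\infty .\]
\end{maintheorem}

So the rate $n^{1-\zeta}$ fails for small $\eta$. We do not determine the best $K$, nor whether such an example can be $C^2$.

\section{Tower structures}\label{s.tow}

\subsection{Independent words}
Let $\bar\Lambda$ be the quotient of $\Lambda$ by stable leaves. We use the following standard consequence of (P$_0$), (P$_1$), (P$_4$) and (P$_5$); see \cite[Section 3]{ap} or \cite[Section 3.2]{aa}. There is a probability $\bar m$ on $\bar\Lambda$, with density bounded above and below with respect to $\leb_\gamma|\Lambda$. The quotient map $\bar f^R$ sends each $\bar\Lambda_i$ bijectively onto $\bar\Lambda$, and its Jacobian $J$ for $\bar m$ satisfies
\[|\log J(x)-\log J(y)|\le C_0\beta^{s(\bar f^Rx,\bar f^Ry)}\qquad(x,y\in\bar\Lambda_i).\]
The \emph{height} of a word $w=i_1\cdots i_k$ is $h(w)=R_{i_1}+\dots+R_{i_k}$. The next lemma is essentially in \cite{k}.

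\begin{lemma}\label{words}
There is a law on nonempty finite words, charging every word, such that an infinite concatenation of independent words is distributed as the itinerary of an $\bar m$-random point. The height satisfies the same tail condition as $R$, possibly with a smaller $c$.
\end{lemma}

\begin{proof}
Let $K=2C_0/(1-\beta)$ and $\xi=e^{-K}C_0/K$. For a probability density $\psi$, let $[\psi]$ be the Lipschitz constant of $\log\psi$ with respect to $\beta^{s}$. Suppose $[\psi]\le K$. Condition $\psi\bar m$ on $\bar\Lambda_i$ and push it forward. The resulting density $\psi_i$ has $[\psi_i]\le C_0+\beta K=K-C_0$, so $\psi_i\ge e^{-K}$. Hence
\[\psi_i=\xi+(1-\xi)\psi_i',\qquad[\psi_i']\le\frac{K-C_0}{1-\xi e^K}=K.\]
Generate letters as follows. Start from $\psi=1$ and draw $i$ with probability $\int_{\bar\Lambda_i}\psi\,d\bar m$. With probability $\xi$, end the word and restart from the density $1$. Otherwise continue from $\psi_i'$. By the decomposition above, the letters have the required law. The words are independent and identically distributed.

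The length of a word is geometric. Given the length and the earlier letters, each letter equals $i$ with probability between $e^{-K}\bar m(\bar\Lambda_i)$ and $e^K\bar m(\bar\Lambda_i)$. Under (T$_1$), the probability that $h>n$ is therefore at most $C\sum_k(1-\xi)^kk(n/k)^{-\zeta}=O(n^{-\zeta})$. Under (T$_2$), the conditional mean of $e^{tR_i^\theta}$ is at most $1+\xi$ for small $t$. Since $h^\theta\le\sum_jR_{i_j}^\theta$, the variable $e^{th^\theta}$ is integrable.
\end{proof}

We may \emph{regroup}, that is, replace this law by the law of a concatenation of $k$ independent words. The distribution of itineraries and the type of tail are unchanged. All words of length at least $k$ are charged, so the heights still have greatest common divisor $\gcd\{R_i\}$.

\subsection{Tower maps}
Let $\PP$ be the law of an independent sequence of words $\omega=(w_j)_{j\in\Z}$, and let $\sigma$ be the shift. Put $h_j=h(w_j)$, $\bar h=\EE h_0$, $t_0=0$ and $t_{j+1}=t_j+h_j$. By (P$_1$) and compactness, there is a point $x(\omega)\in\Lambda_\infty$ with two-sided itinerary $\cdots w_{-1}.w_0w_1\cdots$. It is unique by Lemma~\ref{diam} below.

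For a word $w$, let $S_w=\bigcup\gamma^s(x)$ and $U_w=\bigcup\gamma^u(f^{h(w)}x)$. Both unions are over those $x\in\Lambda_\infty$ whose forward itinerary begins with $w$. Define
\[a(w)=\log\sup_{y\in S_w}\|Df^{h(w)}|T_y\gamma^s\|,\qquad b(w)=\log\sup_{y\in U_w}\|Df^{-h(w)}|T_y\gamma^u\|.\]
Then $|a|,|b|\le Lh$, where $L>0$ is such that $e^L$ bounds $\|Df^{\pm1}\|$.

\begin{lemma}\label{diam}
If $\omega$ and $\omega'$ have the same words $w_{-k},\dots,w_k$ and $0\le\ell<h_0$, then
\[d(f^\ell x(\omega),f^\ell x(\omega'))\le\min\Big\{2\rho_k,\ Ce^{Lh_0}\Big(e^{\sum_{j=1}^ka(w_{-j})}+e^{\sum_{j=1}^kb(w_j)}\Big)\Big\}.\]
\end{lemma}

\begin{proof}
Put $x_j=f^{t_j}x(\omega)$ and $x_j'=f^{t_j}x(\omega')$. By (P$_1$), the orbit passing through $\gamma^s(x_{-k})\cap\gamma^u(x'_{-k})$ at time $t_{-k}$ lies in $\gamma^u(x'_{k+1})$ at time $t_{k+1}$. So the distance is at most
\[\diam f^{\ell-t_{-k}}\gamma^s(x_{-k})+\diam f^{\ell-t_{k+1}}\gamma^u(x'_{k+1}).\]
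Now (P$_2$) and (P$_3$) give the first bound. The chain rule gives the second, since the leaves have bounded intrinsic diameter.
\end{proof}

Let $\Delta=\{(\omega,\ell):0\le\ell<h_0\}$. The tower map $F$ increases $\ell$ by one, with $(\omega,h_0)$ identified with $(\sigma\omega,0)$. It preserves the ergodic probability $P=\bar h^{-1}\,\PP\times\text{counting}$. The map $\pi(\omega,\ell)=f^\ell x(\omega)$ satisfies $\pi F=f\pi$. The stable leaf of $x(\omega)$ has law $\bar m$, so (P$_2$) and the ergodic theorem give $\pi_*P=\mu$. In particular the law of $x(\omega)$ is at most $\bar h\mu$.

\subsection{Sums of independent variables}
Under (T$_1$), put $q=\max\{4,2\zeta\}$ and
\[v(x)=\int_0^xt\min\{1,t^{-\zeta}\}\,dt,\qquad G(n,x)=nx^{-\zeta}+\big(nv(x)/x^2\big)^{q/2}.\]
Direct computation shows that, for each fixed $\delta>0$ and $x\ge1$,
\begin{equation}\label{G}
G(n,\lambda x)\le C\lambda^{-1}G(n,x)\ \text{ if }\lambda\ge\delta,\qquad G(n,x)\le Cnx^{-\zeta}\ \text{ if }x\ge\delta n.
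\end{equation}
We need a form of the Fuk--Nagaev inequality.

\begin{lemma}\label{FN}
Let $n\ge1$, and let $\xi_j$ be finitely many independent variables with $\sum_j\PP(|\xi_j|>t)\le n\min\{1,t^{-\zeta}\}$ for all $t>0$. Then
\[\PP\Big(\max_k\Big|\sum_{j\le k}(\xi_j-\EE\xi_j)\Big|>x\Big)\le CG(n,x).\]
\end{lemma}

\begin{proof}
We may assume that $nx^{-\zeta}$ is small. Replace $\xi_j$ by $\xi_j1_{\{|\xi_j|\le x\}}$. This affects an event of probability at most $nx^{-\zeta}$, and changes the means by at most $Cnx^{1-\zeta}\le x/2$ in total. By the inequalities of Doob and Rosenthal, the new maximum has $q$th moment at most $C((nv(x))^{q/2}+nx^{q-\zeta})$. Apply Markov's inequality.
\end{proof}

Consequently, if the $\xi_j$ are independent copies of a variable bounded in modulus by $Ch_0$, then for each $\delta>0$
\begin{equation}\label{iid}
\PP\Big(\max_{k\le n}\Big|\sum_{j=1}^k(\xi_j-\EE\xi_j)\Big|>\delta n\Big)=O(\tau_n).
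\end{equation}
Under (T$_2$) this estimate is also classical: truncate at $n$, and use the exponential Markov inequality with parameter a small multiple of $n^{\theta-1}$.

\section{Decay of correlations}\label{s.dc}

We first reduce Theorem~\ref{A} to case (3).

\begin{lemma}\label{pesin}
If $f$ is $C^{1+}$ and $\mu$ has no zero exponent, then {\rm(H)} holds.
\end{lemma}

\begin{proof}
We use Lyapunov charts \cite{bp}. There is $\chi>0$ such that for every small $\delta>0$ there are a measurable function $r>0$ with $r\circ f\le e^\delta r$ and, at almost every $x$, a chart $\Psi_x$ centred at $x$ with the following properties. For $|v|=\max\{|v^s|,|v^u|\}\le r(x)$ we have $d(\Psi_xv,x)\ge r(x)|v|$. On this ball, $f$ read in the charts is within $\delta|v|$ of a linear map $(A^s_xv^s,A^u_xv^u)$ with $\|A^s_x\|,\|(A_x^u)^{-1}\|\le e^{-\chi}$. Thus a point of the ball in the cone $|v^u|\ge|v^s|$ is mapped into that cone, and its norm grows by a factor at least $e^{2\delta}$.

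Take a typical $x\in\Lambda_\infty$ and suppose that $T_x\gamma^s$ is not contained in the Oseledets stable space $E^s(x)$. Then some iterate of $\gamma^s(x)$ contains a short arc that starts at the centre of the chart and lies in the cone. Iterate this arc, cutting it each time at its first exit from the ball. Its size relative to $r$ grows geometrically until it reaches the boundary, and it reaches the boundary at all later times. So $\diam f^n\gamma^s(x)\ge r(f^nx)^2$ for all large $n$. By Poincar\'e recurrence, this contradicts (P$_2$).

Hence $T_x\gamma^s\subset E^s(x)$. The same argument for $f^{-1}$, with (P$_3$), gives $T_x\gamma^u\subset E^u(x)$.
\end{proof}

Now consider case (2). The system $(F,P)$ is an irreducible aperiodic stationary Markov shift with states $(w_0,\ell)$, hence a $K$-system. Its factor $(f,\mu)$ is therefore trivial or has positive entropy. In the first case all correlations vanish. In the second, Ruelle's inequality for $f$ and $f^{-1}$ shows that both exponents are nonzero.

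The main step is to pass from exponents at typical points to contraction of whole leaves.

\begin{proposition}\label{mean}
If {\rm(H)} holds, then after regrouping we have $\EE a(w_0)<0$ and $\EE b(w_0)<0$.
\end{proposition}

\begin{proof}
The variables $r^{-1}\log\|Df^{t_r}|T_{x(\omega)}\gamma^s\|$ have negative upper limit almost surely as $r\to\infty$. They are bounded by $Lt_r/r$, which converges in $L^1$. By Fatou's lemma we can fix $r$ such that $g=\log\|Df^{t_r}|T_{x(\omega)}\gamma^s\|$ has negative mean. For $p\ge1$ put
\[Z_p(\omega)=f^{-t_{-p}}\big(S_{w_{-p}\cdots w_{r+p-1}}\big),\qquad g_p(\omega)=\log\sup_{y\in Z_p(\omega)}\|Df^{t_r}|T_y\gamma^s\|.\]
The set $Z_p(\omega)$ lies in $\bigcup\gamma^s$, where $y\mapsto T_y\gamma^s$ is continuous. By (P$_2$) and Lemma~\ref{diam}, it lies within $3\rho_p$ of $x(\omega)$. Hence $g_p\to g$ pointwise. As $|g_p|\le Lt_r$, we can fix $p$ with $\EE g_p<0$.

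If $y\in S_{w_0\cdots w_{k-1}}$ and $p\le j\le k-r-p$, then $f^{t_j}y\in Z_p(\sigma^j\omega)$. Apply the chain rule with $j=p,p+r,p+2r,\dots$, and use the bound $Lh$ on the remaining words, of which there are at most $2p+r$. This gives
\[\EE a(w_0\cdots w_{k-1})\le\frac kr\,\EE g_p+O(1),\]
which is negative for all large $k$. For $b$, reverse time and use the sets $f^{-t_p}(U_{w_{-r-p}\cdots w_{p-1}})$, which lie in $\bigcup\gamma^u$ and shrink to $x(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that $\EE a,\EE b<-3\kappa<0$. Given a large $n$, let $k=\lfloor n/(20\bar h)\rfloor$. Let $\mathcal G\subset\Delta$ be the event
\[Lh_0\le\kappa k,\qquad\sum_{j=1}^ka(w_{-j})\le-2\kappa k,\qquad\sum_{j=1}^kb(w_j)\le-2\kappa k,\qquad\sum_{|j|\le k}h_j\le n/3 .\]
Under $P$ the words are independent, and only the law of $w_0$ is altered: $P(h_0>t)=\bar h^{-1}\EE(h_01_{\{h_0>t\}})$. Together with \eqref{iid}, this gives $P(\mathcal G^c)=O(\tau_n)$.

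Partition $\mathcal G$ into atoms $A$ according to $(\ell,w_{-k},\dots,w_k)$. By Lemma~\ref{diam}, $\diam\pi(A)\le Ce^{-\kappa k}$. Let $\tilde\varphi$ be the average of $\varphi\circ\pi$ on each atom and zero outside $\mathcal G$. Define $\tilde\psi$ likewise. Then
\[\|\varphi\circ\pi-\tilde\varphi\|_1\le C\|\varphi\|_\eta\tau_n,\qquad\|\psi\circ\pi-\tilde\psi\|_1\le C\|\psi\|_\eta\tau_n.\]
So it suffices to bound the correlation of $\tilde\varphi$ and $\tilde\psi$.

An atom $A$ prescribes a string of $2k+1$ words, starting at a time $s_A\ge-n/3$ and ending at a time $e_A\le n/3$. Its measure is $\bar h^{-1}$ times the product of the probabilities of these words. Let $u_j=\PP(t_i=j\text{ for some }i)$. By independence,
\[P(A\cap F^{-n}A')=P(A)P(A')\,\bar h\,u_{n+s_{A'}-e_A}.\]
The correlation is thus at most $\|\varphi\|_\infty\|\psi\|_\infty\sup_{j\ge n/3}|\bar hu_j-1|$.

Finally, $|\bar hu_j-1|/\bar h^2$ is the autocorrelation of the indicator of the base in an aperiodic one-sided Bernoulli tower. It is $O(\tau_j)$ by \cite[Theorem 2.7]{kkm}; in case (T$_1$) this is also \cite[Theorem 3]{y99}.
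\end{proof}

\section{Large deviations}\label{s.ld}

Assume $\int\phi\,d\mu=0$. Put
\[\Phi(\omega)=\phi_{h_0}(x(\omega)),\qquad\Phi_m=\EE(\Phi\mid w_{-m},\dots,w_m),\qquad M_n=\max_{k\le n}\Big|\sum_{j<k}\Phi\circ\sigma^j\Big|.\]
Then $\EE\Phi=0$.

\begin{lemma}\label{transfer}
For all $x>0$,
\[\mu\Big\{\max_{N\le n}|\phi_N|>x\Big\}\le2\PP(M_{2n}>x/4)+6n\PP(\|\phi\|_\infty h_0>x/4)+C\tau_n.\]
\end{lemma}

\begin{proof}
Let $A$ be the set on the left. We have $n\bar h\mu(A)=\EE\sum_{0\le t<t_n}1_A(f^tx(\omega))$. If this sum is nonzero, then $M_{2n}+\|\phi\|_\infty\max_{0\le j\le2n}h_j>x/2$. This accounts for the event $t_n\le2n\bar h$.

It remains to see that $\EE(t_n1_{\{t_n>2n\bar h\}})=O(n\tau_n)$. Under (T$_1$), Lemma~\ref{FN} and \eqref{G} give $\PP(t_n>t)\le Cnt^{-\zeta}$ for $t\ge2n\bar h$, and we integrate. Under (T$_2$), use \eqref{iid} and the Cauchy--Schwarz inequality.
\end{proof}

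\begin{proposition}\label{moderate}
Under the hypotheses of Theorem~\ref{B}(2), $\PP(M_n>x)\le CG(n,x)$.
\end{proposition}

\begin{proof}
Assume $x\ge1$, and regroup as in Proposition~\ref{mean} if (H) holds. Let $m^*$ be the power of two in $(n,2n]$. Write $\Phi=\sum D_m$ over $m=1,2,4,\dots,m^*$, where
\[D_1=\Phi_1,\qquad D_m=\Phi_m-\Phi_{m/2}\quad(1<m<m^*),\qquad D_{m^*}=\Phi-\Phi_{m^*/2}.\]
Each $D_m$ has mean zero, and $|D_m|\le Ch_0m^{-\alpha\eta}$ by Lemma~\ref{diam}.

Fix $m$ and cover $[0,n)$ by $O(n/m)$ consecutive segments of $m$ integers. For one segment, let $Z$ be the sum of $|D_m\circ\sigma^j|$ over it. Let $H$ be the total height of the $3m$ words indexed by the segment and its two neighbours. Call the segment \emph{good} if all partial sums of $h$ along these words are within $\delta_0m$ of their means. In case (H) we ask the same of $a$ and $b$. Here $\delta_0>0$ is a small constant.

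On a good segment $Z\le Cm^{1-\alpha\eta}$. In case (H), the second bound of Lemma~\ref{diam} makes $Z$ exponentially small in $m$. In either case there is $0<\delta<\min\{\alpha\eta,1/2\}$ with
\begin{equation}\label{good}
Z1_{\rm good}\le Cm^{1/2-\delta}.
\end{equation}
A segment is bad with probability $O(m^{1-\zeta})$ by \eqref{iid}, and $\PP(H>t)\le Cmt^{-\zeta}$ for $t\ge6\bar hm$. Since $Z\le Cm^{-\delta}H$, it follows that
\begin{equation}\label{bad}
\PP(m^\delta Z1_{\rm bad}>t)\le Cm\min\{1,t^{-\zeta}\}\qquad(t>0).
\end{equation}

A partial sum of $D_m\circ\sigma^j$ consists of complete segments and a remainder bounded by $\max Z$. For $m=m^*$ there is only the remainder. For $m<m^*$, segments in the same residue class modulo three are independent. Split each segment sum into its good and bad parts and centre both. By \eqref{good} and the Marcinkiewicz--Zygmund and Doob inequalities, the good parts, including the remainder, contribute a maximum of $L^q$ norm at most $Cm^{-\delta}\sqrt n$. For the bad parts use \eqref{bad} and Lemma~\ref{FN}. We obtain
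\[\PP\Big(\max_{k\le n}\Big|\sum_{j<k}D_m\circ\sigma^j\Big|>m^{-\delta}y\Big)\le CG(n,y)\qquad(y>0).\]
Take $y=cxm^{\delta/2}$, where $c\sum_mm^{-\delta/2}\le1$, and sum over $m$ using \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We have
\[\MLD(\phi,\eps,n)\le\sum_{i\ge1}\mu\Big\{\max_{N\le2^in}|\phi_N|>2^{i-1}n\eps\Big\}.\]
By Lemma~\ref{transfer}, it is enough to prove the stated bounds for $\PP(M_n>\eps n)$.

For (1), use Lemma~\ref{diam} and uniform continuity to fix $m$ with $|\Phi-\Phi_m|\le\eps h_0/(4\bar h)$. The sequence $\Phi_m\circ\sigma^j$ splits into $2m+1$ sequences of independent variables. Apply \eqref{iid} to each of them and to $(h_j)$.

For (2), Proposition~\ref{moderate} leaves us to check that $\min\{1,G(n,\eps n)\}\le C\Xi(\eps)n^{1-\zeta}$. If $\zeta<2$, use $v(x)\le Cx^{2-\zeta}$. If $\zeta>2$, use that $v$ is bounded and $q/2\ge\zeta-1$. If $\zeta=2$, use $q=4$ and $v(\eps n)\le C(|\log\eps|+\log^+(n\eps^2))$.
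\end{proof}

\section{The example}\label{s.ex}

The map is a skew product over an intermittent solenoid. Its fibre stores a stack of records of past excursions to the neutral point. A long excursion erases the records of shorter ones, which keeps old records visible at a polynomial scale. The number of erasures is capped, and this gives uniform contraction.

The notation of this section is independent of Sections~\ref{s.tow}--\ref{s.ld}. Three large parameters $B$, $b$, $b'$ are chosen in this order. Constants $C$ may depend on them unless stated otherwise. The exponents $\nu_0,\nu_1,\nu_2$ do not depend on $b$ or $b'$.

\subsection{The base map}
Let $E$ be an odd map of $\T=\R/\Z$ of degree two, smooth with $E'>1$ away from $0$. We require that $E(x)=2x$ for $|x|\ge1/100$, and that $|Ex|^{-1/\zeta}=|x|^{-1/\zeta}-1$ near $0$. Then $E$ is $C^{1+1/\zeta}$. The visits to $J=(1/4,3/4)$ divide an orbit into \emph{blocks}, each beginning with a visit. Apart from preimages of $0$, the set $J$ splits into open intervals $I$ on which the block length $m=m(I)$ is constant. There are two for each $m$, and $E^m$ maps each onto $(1/4,1/2)$ or $(1/2,3/4)$.

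We use the standard estimates for such maps \cite[Section 6]{y99}. The first return map to $J$ has bounded distortion, and its derivative on $I$ is at least $2$ and comparable to $m^{\zeta+1}$. The map $E$ has a mixing absolutely continuous invariant probability, with density bounded above and below on $J$. Conditioned on $J$, this measure makes the block lengths a stationary process, whose two-sided law we denote by $\Pr$. Given the preceding blocks, or given the following ones, a block has length $m$ with probability $\asymp m^{-\zeta-1}$.

Let $c:\T\to\R^2$ be smooth, zero for $|x|\le1/50$, and injective with values in $(0,1)^2$ elsewhere. For $p=(x,z)\in\T\times\R^2$ put
\[T(x,z)=(Ex,\ g(z)+c(x)),\qquad g(z)=z(1+L|z|^{1/\zeta})^{-\zeta}.\]
As $|g|\le L^{-\zeta}$, we can fix $L$ so large that $T$ is an embedding. We have $\|Dg(z)\|=(1+L|z|^{1/\zeta})^{-\zeta}$. So $g$ reduces a bounded distance $d$ to at most $d-C^{-1}d^{1+1/\zeta}$, and $T^n$ shrinks the fibres to diameter $O(n^{-\zeta})$.

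Choose a compact square $D\subset(0,\infty)^2$ whose interior contains the closure of $c(E^{-1}J)+g([0,\infty)^2)$. Let $\kappa$ be a smooth cutoff with compact support in $(0,\infty)^2$ and equal to $1$ on $D$. Write $T^jp=(x_j,z_j)$ and, for $b\ge\zeta$, set
\[\lambda(z)=(1+L|z|^{1/\zeta})^{-b},\qquad\lambda_t(p)=\prod_{0\le j<t}\lambda(z_j).\]

\begin{lemma}\label{base}
Let $p\in J\times\operatorname{supp}\kappa$ and $N=t+1$. If $[0,t]$ meets at most three blocks, then
\[C^{-1}N^{-3b}\le\lambda_t\le CN^{-b},\qquad\lambda_t\le C|z_t|,\qquad|D\log\lambda_t|\le CN^{\nu_0}.\]
If these blocks have length $O(N)$, then the first and second derivatives of $\log\lambda_t$, of $T^t$ and of its inverse are $O(N^{\nu_0})$.
\end{lemma}

\begin{proof}
The points $z_j$ stay in the positive quadrant, so $|z_{j+1}|\ge|g(z_j)|$. Hence $|z_t|\ge C^{-1}N^{-\zeta}$ and $|z_t|\ge|z_0|\lambda_t^{\zeta/b}\ge C^{-1}\lambda_t$. The orbit consists of boundedly many single steps and at most three passages near $x=0$, each starting with $|z|\asymp1$. A passage of $j$ steps translates $(|x|^{-1/\zeta},|z|^{-1/\zeta})$ by $(-j,Lj)$ and preserves the direction of $z$. It contributes the factor $(1+Lj|z|^{1/\zeta})^{-b}$ to $\lambda_t$. All the bounds follow from these formulas and the chain rule.
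\end{proof}

\subsection{The stack}
Put $\delta=1/(20\zeta)$, $m_0=1$ and $m_{k+1}=4^{1/\delta}m_k^{1+\delta}$. A block has \emph{level} $k$ if $m_k\le m<m_{k+1}$. This has conditional probability $\asymp p_k:=m_k^{-\zeta}$. Let
\[q_k=p_k/p_{k+1}\asymp m_k^{1/20},\qquad B_k=\lceil Bq_k^2\rceil .\]
Note that $q_{k+1}\ge4q_k$ and $\sum_{j\le k}\log m_{j+1}=O(\log m_{k+1})$.

A \emph{stack} is a finite list of levels, written from the top. A block of level $k$ acts on a stack in two stages. First it repeats $B_k$ times the operation ``delete the top entry if there is one and it is less than $k$''. Then it puts $k$ on top. The entries created by a string of blocks evolve independently of what lies below them.

Looking back from time zero, let $N_j$ be the number of blocks of level $j$ since the last block of higher level. Call the past \emph{regular} if $N_j\le B_j^2$ for all $j$ and, for each $k$, every sufficiently long portion of the past produces a stack that begins with
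\begin{equation}\label{regular}
0^{N_0}1^{N_1}\cdots k^{N_k}k'\qquad\text{for some }k'>k.
\end{equation}

\begin{lemma}\label{stack}
For large $B$, the past is regular with probability at least $1-C/B$, where $C$ does not depend on $B$.
\end{lemma}

\begin{proof}
A \emph{$k$-cycle} starts just after a block of level $\ge k$ and ends with the next such block. Let $X_k$ be the size of the stack produced from the empty one by a $k$-cycle without its last block. The complete cycle leaves at most $Z_k=1+(X_k-B_k)^+$ entries. Put $t_k=c_1/q_k$, with $c_1$ so small that a $k$-cycle ends at a level $>k$ with conditional probability at least $2t_k$. We claim that, conditionally on any earlier blocks,
\begin{equation}\label{cycle}
\Pr(X_k>B_k)\le B_k^{-3},\qquad\EE e^{t_kZ_k}\le e^{2t_k}.
\end{equation}

This holds for $k=0$, since $X_0=0$. A $(k+1)$-cycle is made of a random number $G$ of $k$-cycles, and $X_{k+1}\le B_k+\sum_{i\le G}Z_{k,i}$. By induction and Markov's inequality,
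\[\Pr(X_{k+1}>B_k+x)\le\Pr(G>x/4)+\Pr\Big(\sum_{i\le x/4}Z_{k,i}>x\Big)\le4e^{-t_kx/2}.\]
We have $B_{k+1}\ge2B_k$, $t_kB_{k+1}\ge c_1B_{k+1}^{1/2}$ and $t_k\ge4t_{k+1}$. So for large $B$ and all $x\ge0$,
\[\Pr(X_{k+1}>B_{k+1}+x)\le B_{k+1}^{-3}e^{-2t_{k+1}x}.\]
Integration gives $\EE e^{t_{k+1}(Z_{k+1}-1)}\le1+B_{k+1}^{-3}\le e^{t_{k+1}}$, which proves \eqref{cycle}.

Now consider the last $\lceil B_j/p_j\rceil$ blocks. Each of the following events has probability $O(1/B_j)$:
\begin{itemize}
\item none of them has level $>j$;
\item more than $B_j^2$ of them have level $j$;
\item one of them ends a $j$-cycle with $X_j>B_j$.
\end{itemize}
Indeed, the first has probability at most $\exp(-B_j/(Cq_j))$, and the second is handled by Markov's inequality. For the third, stationarity and \eqref{cycle} show that a given block ends such a cycle with probability $O(p_jB_j^{-3})$.

Exclude these events for all $j$. Call a past block a record if no later block before time zero has higher level. The entry of a record is never deleted. A record of level $j$ lies among the last $\lceil B_j/p_j\rceil$ blocks, so it deletes all entries left since the preceding record. This gives \eqref{regular}, with $N_j\le B_j^2$.
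\end{proof}

\subsection{The fibre maps}
Let $Q=[-1,1]^2$, with coordinates $w=(y,u)$. Put
\[\delta_k=B_k^{-2},\qquad A_k=m_{k+1}+B_kA_{k-1}\quad(A_{-1}=0),\qquad r_k=m_{k+1}^{-b'}.\]
Both $A_k$ and $1/\delta_k$ are bounded by powers of $m_{k+1}$ that do not depend on $b$ or $b'$. Let $K_k=[2r_k,4r_k]$ and
\[\mathsf e_k(y)=3r_k+(1-4\delta_k)(y-3r_k),\qquad\mathsf d_k(y)=r_k(4-2\delta_k+\delta_ky).\]
The intervals $\mathsf e_k(K_k)$ and $\mathsf d_k([0,\frac12])$ lie in $K_k$, at distance $2r_k\delta_k$ from each other.

We code each stack $\jj$ by an interval. Set $K(\emptyset)=[-1,1]$ and $K(k)=K_k$. For $\jj\neq\emptyset$, set $K(k\jj)=\mathsf e_k(K(\jj))$ if $\jj$ begins with $k$, and $K(k\jj)=\mathsf d_k(K(\jj))$ otherwise. Then $K(\jj\jj')\subset K(\jj)$. A \emph{box} for $\jj$ is a rectangle $K(\jj)\times U\subset Q$ with $|U|\le|K(\jj)|$.

Let $A(\jj)$ be the sum of $A_j$ over the entries of $\jj$. A maximal run of $l$ entries equal to $j$ contributes a factor at most $r_j(1-4\delta_j)^{l-1}\le Cr_j(l\delta_j)^{-\zeta}$ to $|K(\jj)|/2$, with $C=C(\zeta)$. For large $b'$ this is at most $(1+lA_j)^{-\zeta}$. Therefore
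\begin{equation}\label{length}
\begin{aligned}
|K(\jj)|&\le2(1+A(\jj))^{-\zeta},\\
r_k^{-1}|K(\jj)|&\le C(A_k/\delta_k)^\zeta(1+A(\jj))^{-\zeta}\quad\text{if $\jj$ begins with $k$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{move}
Let $0<\eps\le\min\{\eps',1/(10q)\}$. Let $U_1,\dots,U_q$ be compact intervals at mutual distance at least $\eps$. Let $\ell_i$ be increasing affine maps with slopes in $[\eps,1/\eps]$ and $U_i\cup\ell_iU_i\subset[-1+\eps',1-\eps']$. There is a smooth isotopy $H^s$, $0\le s\le1$, from the identity, supported in $[-2,2]^2$ and with $H^sQ\subset Q$, such that:
\begin{enumerate}
\item on $U_i\times[-1,1]$, $H^s$ is a product of affine maps, with vertical slope at most $1$ and horizontal slope between $1$ and $\ell_i'$;
\item on this rectangle, $H^1$ has horizontal part $\ell_i$ and vertical slope at most $\eps$;
\item the generating vector field has spatial $C^1$ norm $O(q(q+1/\eps')|\log\eps|)$, and its derivatives of any fixed order in space and time are bounded by a power of $1/\eps$.
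\end{enumerate}
\end{lemma}

\begin{proof}
First contract $Q$ vertically and linearly until it has height $\eps^3$.

Next, for $i=q,\dots,1$, translate the $i$th rectangle upwards to height $i/(2q)$, with speed $\eps+h$ when it is at height $h$. Cut off this vertical field at distance $(\eps+h)/(10q)$ from the rectangle. It then misses the other rectangles and has $C^1$ norm $O(q)$. Each translation takes time $O(|\log\eps|)$.

Finally, move the $i$th rectangle by the horizontal affine field whose time-one map is $\ell_i$. This field has size $O(|\log\eps|)$. Cut it off at horizontal distance $\eps'$ from the convex hull of $U_i\cup\ell_iU_i$, and at vertical distance $1/(10q)$ from the rectangle. Concatenate these motions smoothly and rescale time.
\end{proof}

We apply the lemma twice, with $\eps=r_{k+1}^2$ and $\eps'=\delta_k$.
\begin{itemize}
\item Let $P_k$ be the map $H^1$ for the identity on $[0,4r_k]$ together with, for all $j<k$, the maps $\mathsf e_j^{-1}$ on $\mathsf e_j(K_j)$ and $\mathsf d_j^{-1}$ on $\mathsf d_j([0,\frac12])$.
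\item Let $P'_k$ be the map $H^1$ for $\mathsf e_k/r_k-3$ on $K_k$ and $\mathsf d_k/r_k-3$ on $[0,4r_{k+1}]$ and $[5r_k,\frac12]$.
\end{itemize}
Put $S_k(y,u)=r_k(y+3,u)$. The map $P_k$ sends a box for $\jj$ into a box for the stack obtained by one deletion step. The map $S_kP'_k$ sends it into a box for $k\jj$. Thus
\[\Psi_k=S_kP_k'P_k^{B_k}\]
realises the action of a block of level $k$ on boxes.

Let $p\in I\times\operatorname{supp}\kappa$, where $m=m(I)$ has level $k$. For large $b'$ we have $r_k\le\lambda_m(p)$. Define an isotopy $\Theta_p^s$, $0\le s\le1$, by running successively the isotopy of $P_k$ ($B_k$ times), that of $P_k'$, the translation by $(3,0)$, and the linear flow to the homothety of ratio $r_k/\lambda_m(p)$. The last two are cut off outside a fixed ball. Then
\begin{equation}\label{end}
\lambda_m(p)\,\Theta^1_p=\Psi_k\quad\text{on }Q.
\end{equation}
Since $B_k^3=O(m^{3/10})$, the generating field has spatial $C^1$ norm $O(m^{1/2})$.

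Suppose that blocks of total length $n$ produce $\jj$ from the empty stack. By the definition of $A_k$ we have $A(\jj)\ge n$, and the deletions of a block of level $k$ lower $A(\jj)$ by at most $A_k$. So \eqref{length} and Lemma~\ref{move}(1) give
\begin{equation}\label{during}
\diam\Theta^s_p(\text{a box for }\jj)\le Cm^{\nu_1}(1+n)^{-\zeta}\qquad(0\le s\le1).
\end{equation}

\subsection{The diffeomorphism}
Each block will perform its isotopy gradually. Near an endpoint of $I$ the isotopy is postponed to the long block that follows. This is what makes the map smooth across the endpoints.

Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$, equal to $1$ on $[2,\infty)$, and strictly increasing in between. For each $e\in\{1,2\}$, one endpoint of $I$ first reaches $0$ at time $m+e$. For $x\in I$ near that endpoint, put
\[M_e=|E^{m+e}x|^{-1/\zeta},\qquad\chi_e=\theta\big(M_e/(4^eM_0m)\big).\]
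Here $M_0$ is a large constant, and $\chi_e$ is extended by zero to the rest of $I$. If $\chi_1\ne0$, the next block has length $M_1+O(1)$. If $\chi_2\ne0$, the next two blocks have lengths $1$ and $M_2+O(1)$. The \emph{progress} of the block, $t$ steps after its start, is
\[s_t(x)=(1-\chi_1-\chi_2)\,\theta(2t/m)+\sum_{e=1,2}\chi_e\,\theta(10^et/M_e).\]
For each $t$ this is smooth with compact support in $I$, and it vanishes if $t\le m/2$. With $N=t+1$, its first two derivatives are polynomially bounded in $N$, and $s_{t+1}-s_t=O(1/N)$. If $s_t<1$, then $[0,t]$ meets at most three blocks. If $s_{t+1}\ne s_t$, these blocks have length $O(N)$.

\emph{Each block finishes before the next one begins to progress.} This is clear if $\chi_1=\chi_2=0$. If $\chi_1\ne0$, the block finishes by time $M_1/5+1$, while the next begins after $M_1/2-O(1)$. If $\chi_2\ne0$, it finishes by time $M_2/50+1$. The next block then has $\chi_1=1$, and begins after $M_2/10$.

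For $p=(x,z)\in I\times\operatorname{supp}\kappa$ define
\[V_{I,t}(T^tp,w)=\lambda_t(p)\,\Theta_p^{\kappa(z)s_{t+1}(x)}\circ\big(\Theta_p^{\kappa(z)s_t(x)}\big)^{-1}\big(w/\lambda_t(p)\big)-w,\]
and put $V_{I,t}=0$ elsewhere. These functions are smooth with compact support. Since $T$ is injective and only one block progresses at a time, at most one of them is nonzero over any base point.

The isotopy is run for a time $O(1/N)$, with a field of $C^1$ norm $O(N^{1/2})$. So Gronwall's inequality and Lemma~\ref{base} give
\[\|D_wV_{I,t}\|\le CN^{-1/2},\qquad\|V_{I,t}\|+\|D_{(x,z)}V_{I,t}\|\le CN^{\nu_2-b},\qquad\|D^2V_{I,t}\|\le CN^{C}.\]
After increasing $\nu_2$, the same estimates give, for $z\in D$, $Y\in Q$ and $s_t<1$,
\begin{equation}\label{Dp}
\big\|D_p\big(\lambda_t(p)\Theta_p^{s_t(x)}(Y)\big)\big\|\le CN^{\nu_2-b}.
\end{equation}
Fix $b>\max\{\nu_1,\nu_2\}+\zeta$. By interpolation, the $V_{I,t}$ are uniformly bounded in $C^{1+\epsilon}$ for some $\epsilon>0$. They tend to zero in $C^1$, so their sum $V$ is $C^{1+\epsilon}$.

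Let $\Phi^s$ be the flow of a compactly supported smooth field equal to $-w$ on a large ball. Put $\mathcal D_z(w)=|z|\Phi^{-\log\lambda(z)}(w/|z|)$ and $\mathcal D_0=\mathrm{id}$. Near $z=0$, the first and second derivatives of $\mathcal D_z(w)-w$ are $O(|z|^{1/\zeta})$ and $O(|z|^{1/\zeta-1})$. Hence
\[f(p,w)=\big(Tp,\ \mathcal D_z(w+V(p,w))\big)\]
is $C^{1+}$. Its fibre maps are diffeomorphisms, so it embeds $\T\times\R^4$ in itself.

We now extend $f$ from a large compact solid torus to $S^5$. Take an orientation-preserving embedding $\iota:\T\times\R^4\to\R^5\subset S^5$ whose derivative along the core is a null-homotopic loop in $GL^+_5(\R)$. Then $\iota f$ has the same property, since for large $|w|$ the matrix $Df$ is block triangular with positive definite diagonal blocks. Circles in $\R^5$ are unknotted, and $\pi_1SO(4)\to\pi_1SO(5)$ is an isomorphism. So $\iota$ and $\iota f$ are isotopic on the solid torus. Apply isotopy extension to a smooth $C^1$-approximation of $f$, and glue $f$ back in with a cutoff. We use a metric on $S^5$ that is the product metric on the solid torus.

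\subsection{Recurrence times and invariant manifolds}
Let $J_0=[9/16,5/8]$, which is the closure of an interval $I$ with $m=2$. Its endpoints never return to it. So the first return map of $E$ to $J_0$ has disjoint closed full branches. The return time $R$ takes the values $3$ and $4$.

In any two consecutive blocks, a return occurs with conditional probability bounded below. Hence, for some $\beta<1$, the probability that the return takes $k$ blocks and a given one of them is longer than $n/k$ is $O(\beta^k(n/k)^{-\zeta})$. Summation gives (T$_1$).

When $x\in J_0$, all earlier blocks have finished. Start an orbit in $J_0\times D\times Q$, with $x$ not a preimage of $0$. At time $n$, consider the earliest unfinished block. Suppose it started at time $n'=n-t$, at the base point $p=(x',z')$. We claim that the fibre coordinate is
\begin{equation}\label{formula}
w_n=\lambda_t(p)\,\Theta_p^{s_t(x')}(Y),
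\end{equation}
where $Y$ is the image of $w_0$ under the maps $\Psi_k$ of the earlier blocks. This follows by induction. Indeed, since $\lambda_t\le C|z_n|$, the map $\mathcal D_{z_n}$ acts here as multiplication by $\lambda(z_n)$, provided the ball in its definition is large enough. When a block finishes, \eqref{end} passes the formula on to the next block. In particular, each return branch acts on $w$ by a composition of maps $\Psi_k$ that does not depend on $(x,z)$.

As stable leaves take $\{x\}\times\mathcal B$, $x\in J_0$, where $\mathcal B\subset D\times Q$ is a smooth convex body containing all returns. After $n$ steps their $z$-diameter is $O(n^{-\zeta})$. By \eqref{length}, \eqref{during}, \eqref{Dp} and \eqref{formula}, their $w$-diameter is at most
\[C(t+1)^{\max\{\nu_1,\nu_2\}-b}(1+n')^{-\zeta}\le Cn^{-\zeta}.\]
Here we used that $m\le2t$ when $s_t>0$. By continuity the bound holds for all $x\in J_0$.

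Each backward itinerary $\omega$ of $E$ determines a graph $z=\gamma_\omega(x)$ over $J_0$ in the solenoid $\bigcap_nT^n(\T\times\R^2)$. These graphs are disjoint. At any point of the solenoid, the slope of its leaf is
\[\sum_{j\ge1}\frac{Dg(z_{-1})\cdots Dg(z_{-j+1})\,c'(x_{-j})}{(E^j)'(x_{-j})}.\]
The $j$th term is $O(j^{-\zeta})$. To see this, note that if $c'(x_{-j})\ne0$, then $J$ is reached in bounded time. Each visit to $J$ gives a factor $1/2$, and the first $l$ steps of a block give a factor $O(l^{-\zeta})$ through $Dg$. Thus the slope is continuous on the solenoid.

Similarly, $1/(E^j)'(x_{-j})=O(j^{-\zeta-1})$ for $x\in J_0$. Since $Dg$ and $\log E'$ are $1/\zeta$-H\"older and $\sum j^{-1-1/\zeta}<\infty$, the derivatives $\gamma_\omega'$ are uniformly H\"older.

If $\omega$ visits $J_0$ infinitely often, the corresponding compositions of the $\Psi_k$ converge on $Q$ to a point $w$, by \eqref{length}. Take the closure of the set of these pairs $(\omega,w)$, and let $\Gamma^u$ consist of the associated curves $x\mapsto(x,\gamma_\omega(x),w)$. This defines a product structure satisfying (P$_0$) and (P$_1$). The curve $f^{-n}\gamma^u$ is a graph over an interval of length $O(n^{-\zeta-1})$, and its slope is bounded by \eqref{Dp} and \eqref{formula}. This estimate passes to the closure, and so \eqref{poly} holds with $\alpha=\zeta$.

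\subsection{Bounded distortion and regularity of the stable foliation}
Let $\ell=(1+|\text{slope}|^2)^{1/2}$ along the images of unstable leaves. The unstable Jacobian of $f^n$ is $(E^n)'\cdot(\ell\circ f^n)/\ell$. The function $\ell$ is uniformly H\"older on the leaves of $\Gamma^u$, so (P$_4$) follows from the bounded distortion of $E^R$.

For two points of $\Lambda$ on one stable leaf, the slopes at time $n$ are asymptotic. For the $z$-slope this follows from continuity on the solenoid. The $w$-slope is obtained by differentiating \eqref{formula}. It is uniformly small for large $t$, by \eqref{Dp}. For bounded $t$ it is uniformly continuous in $p$, $Y$ and the $z$-slope at $p$, which are asymptotic for the two points.

The product in (P$_5$) therefore telescopes to $(\ell\circ\Theta^{-1})/\ell$, where $\Theta$ is the holonomy. As the holonomy preserves $x$, this is its density, and (P$_5$) follows.

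\subsection{Slow decay of correlations}
\begin{proof}[Proof of Theorem~\ref{C}]
The measure $\mu$ projects to the absolutely continuous measure of $E$. Fix a nonzero Lipschitz function $\xi:\T\to[0,1]$ supported in $J_0$. Put $a=\int\xi(x)\,d\mu$, which depends only on $E$ and $\xi$. By Lemma~\ref{stack}, we choose $B$ so that the points over $J_0$ with irregular past have measure at most $a^2/20$.

For almost every point over $J_0$ with regular past, $y$ lies in the interval of the stack \eqref{regular}. Two such stacks with different $N_k$ first differ at a place where one has an entry at most $k$. By the definition of the coding, their intervals are at distance at least
\[r_k^2\delta_k\prod_{j\le k}r_j\delta_j(1-4\delta_j)^{1/\delta_j}\ge m_{k+1}^{-\nu}\]
for some constant $\nu$. Here we used $N_j\le1/\delta_j$.

Each value of $N_k$ has probability $O(1/q_k)$. So we can choose a half-integer $l_k$ such that $\sigma_k=\operatorname{sgn}(N_k-l_k)$ satisfies $\int\xi\sigma_k\,d\mu\to0$. By the separation above, there is $h_k:\R\to[-1,1]$, with Lipschitz constant at most $2m_{k+1}^\nu$, such that $h_k(y)=\sigma_k$ at almost all points over $J_0$ with regular past. Put $\varphi_k=\xi(x)h_k(y)$, multiplied by a fixed cutoff equal to $1$ on the support of $\mu$. Then $\|\varphi_k-\xi\sigma_k\|_1\le a^2/10$.

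Let $n_k=\lceil m_k\rceil$. A block of level $\ge k$ begins during $[0,n_k)$ with probability $O(n_kp_k)$, which tends to zero. If there is no such block, then $N_k$ is the same at times $0$ and $n_k$. Since $E$ is mixing,
\[\int(\varphi_k\circ f^{n_k})\varphi_k\,d\mu\ge a^2-\frac{a^2}5-o(1),\qquad\Big|\int\varphi_k\,d\mu\Big|\le\frac{a^2}{10}+o(1).\]
Thus $\mathcal C_{n_k}(\varphi_k,\varphi_k)\ge a^2/2$ for large $k$, while $\|\varphi_k\|_\eta\le Cn_k^{2\nu\eta}$.

Take $K=5\nu$. The covariance forms at time $n$, multiplied by $n^{K\eta}$, have unbounded norms on $H_\eta\times H_\eta$. By the uniform boundedness principle, applied in each variable, they are unbounded at some pair $(\varphi,\psi)$.
\end{proof}

\end{document}
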